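\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{const}{Construction}

\DeclareMathOperator{\wsat}{wsat}

\title{Weak saturation of complete bipartite graphs:\\ a short proof by symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,H)$ is the least number of edges in an $H$-free graph on $n$ vertices that can be completed to $K_n$ one edge at a time, with every new edge creating a copy of $H$. Kalai, and independently Kronenberg, Martins and Morrison, proved that $\wsat(n,K_{t,t})=(t-1)(n+1-t/2)$ for $t\ge 2$ and $n\ge 3t-3$. We give a short, self-contained proof of this theorem. For the lower bound we write down one symmetric polynomial in two variables for each added edge and one for each vertex. These polynomials form a triangular system, and counting monomials gives the exact value.
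\end{abstract}

\section{Introduction}

Fix a graph $H$. A graph $G$ on the vertex set $[n]=\{1,\ldots,n\}$ is \emph{weakly $(K_n,H)$-saturated} if it is $H$-free and its missing edges can be listed as $e_1,\ldots,e_m$ so that each $e_i$ lies in a copy of $H$ in $G\cup\{e_1,\ldots,e_i\}$. The smallest number of edges in such a graph is the \emph{weak saturation number} $\wsat(n,H)$.

Bollob\'as~\cite{Bol} began the study of this parameter in 1968. His conjecture that $\wsat(n,K_r)=\binom n2-\binom{n-r+2}{2}$ for $n\ge r\ge 2$ received algebraic proofs from Lov\'asz~\cite{Lov}, Frankl~\cite{Fra}, Alon~\cite{Alon} and Kalai~\cite{Kal}. The subject of this note is the corresponding formula for balanced complete bipartite graphs.

\begin{theorem}[Kalai~\cite{Kal}; Kronenberg, Martins and Morrison~\cite{KMM}]\label{thm:main}
If $t\ge 2$ and $n\ge 3t-3$, then
$$\wsat(n,K_{t,t})=(t-1)(n+1-t/2).$$
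\end{theorem}

We give a short proof of Theorem~\ref{thm:main} that relies on no earlier result. After a change in the degrees of the polynomials, the same argument gives the lower bound of~\cite{KMM} for unequal classes, and with it the value for $K_{t,t+1}$.

\begin{proposition}\label{prop:st}
If $2\le s\le t$ and $n\ge s+t-1$, then
$$\wsat(n,K_{s,t})\ge (s-1)(n-t+1)+\binom t2.$$
\end{proposition}

\begin{corollary}\label{cor:tt1}
If $t\ge 2$ and $n\ge 3t-1$, then
$$\wsat(n,K_{t,t+1})=(t-1)(n+1-t/2)+1.$$
\end{corollary}

The difficulty in Theorem~\ref{thm:main} lies in the lower bound, of which we know two earlier proofs. Kronenberg, Martins and Morrison choose $n$ vectors in general position in $\mathbb R^{t-1}$ and use them to assign a vector of $\mathbb R^{(t-1)n}$ to each edge. They find a linear dependence on every copy of $K_{t,t}$, and then show that the vectors on an extremal graph are independent. This last step~\cite[Claim~13]{KMM} is an elimination in several stages and accounts for most of their work. Kalai's proof~\cite[Theorem~9.1]{Kal} uses matroids. The same edge vectors, chosen generically, represent the symmetric completion matroid that he introduced.\footnote{Our description of~\cite{Kal} is based on the accounts in~\cite{BDGGL,GJJV,KMM}.} In either form, the method requires one to check that each edge of a $K_{t,t}$ is spanned by the others, and to bound a rank from below.

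Our proof needs no vectors in general position, no dependences and no rank computation. We count the edges that are added, rather than those present at the start. Linear independence then comes from the order of the process, and the only dimension involved has to be bounded from \emph{above}, for which it suffices to list monomials. The step that makes the count exact is to let the process continue after it reaches $K_n$, by adding a loop at every vertex.

The tools we use are classical. Bounding the number of added edges by a triangular system is the approach of the two families theorems~\cite{Alon,Fra,Lov}, which Blokhuis~\cite{Blo90} reproved by encoding sets as the roots of polynomials. Sharpening a dimension bound by appending further independent polynomials is another idea of Blokhuis~\cite{Blo84}. The closest work is on Kalai's matroid, which is also defined on loops (see~\cite{GJJV}). Brakensiek, Dhar, Gao, Gopi and Larson~\cite[Theorem~1.1]{BDGGL} showed that its dual is represented in the symmetric square of a vector space; see also Jackson and Tanigawa~\cite{JT}. Our polynomials lie in such a symmetric square, so the argument can be viewed as an explicit dual of the earlier ones, although it makes no use of duality. We have not seen this proof in the literature. A different use of polynomials in bootstrap percolation appears in~\cite{HHQ}.

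Section~\ref{sec:pre} records the one fact from linear algebra that we need, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Unequal classes are treated in Section~\ref{sec:st}, and Section~\ref{sec:con} collects some remarks.

\section{Preliminaries}\label{sec:pre}

We use the standard triangular criterion for linear independence.

\begin{lemma}\label{lem:tri}
Let $f_1,\ldots,f_N\in\mathbb R[x,y]$ and $z_1,\ldots,z_N\in\mathbb R^2$. If $f_i(z_i)\ne0$ for all $i$, and $f_i(z_j)=0$ whenever $i<j$, then $f_1,\ldots,f_N$ are linearly independent.
\end{lemma}

\begin{proof}
Given a non-trivial relation $\sum_i c_if_i=0$, take the largest $j$ with $c_j\neq0$. Evaluating at $z_j$ gives $c_jf_j(z_j)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The upper bound comes from the graph used in~\cite{KMM}, and we verify it in essentially the same way.

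\begin{const}[Kronenberg, Martins and Morrison~\cite{KMM}]\label{con:G}
Split $[n]$ into sets $Y$ and $R$ with $|Y|=t-1$, and fix a $t$-set $X\subseteq R$. The edges of $G_n$ are all pairs between $Y$ and $R$ and all pairs inside $X$.
\end{const}

\begin{lemma}\label{lem:upp}
If $t\ge2$ and $n\ge 3t-3$, then $\wsat(n,K_{t,t})\le (t-1)(n+1-t/2)$.
\end{lemma}

\begin{proof}
Since $|R|\ge 2t-2\ge t$, the graph $G_n$ exists. It has $(t-1)(n-t+1)+\binom t2=(t-1)(n+1-t/2)$ edges. It is $K_{t,t}$-free, as only the $2t-1$ vertices of $X\cup Y$ have degree at least $t$.

Suppose that $u\in R$ has a set $S\subseteq R$ of $t-1$ neighbours. Then any missing edge $uw$ with $w\in R$ can be added, as it completes the $K_{t,t}$ with classes $Y\cup\{u\}$ and $S\cup\{w\}$. Apply this first to every $u\in X$. Afterwards it applies to every $u\in R$, so $R$ becomes a clique. Finally, take disjoint $(t-1)$-sets $S,T\subseteq R$. Each edge $yy'$ inside $Y$ completes the $K_{t,t}$ with classes $S\cup\{y\}$ and $T\cup\{y'\}$.
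\end{proof}

For the lower bound, we regard a loop at $v$ as being created by a $K_{t,t}$ whose two classes overlap in $v$.

\begin{lemma}\label{lem:low}
If $t\ge2$ and $n\ge 2t-1$, then $\wsat(n,K_{t,t})\ge (t-1)(n+1-t/2)$.
\end{lemma}

\begin{proof}
Let $G$ be weakly $(K_n,K_{t,t})$-saturated, with its missing edges added in the order $a_1b_1,\ldots,a_mb_m$. Let $A_i\ni a_i$ and $B_i\ni b_i$ be the classes of a $K_{t,t}$ created by $a_ib_i$. Extend the list by $n$ loops: for $v\in[n]$, put $a_{m+v}=b_{m+v}=v$ and choose $t$-sets $A_{m+v},B_{m+v}\subseteq[n]$ with intersection $\{v\}$. This is possible as $n\ge 2t-1$. For $i<j$,
\begin{equation}\label{eq:new}
\text{neither $(a_j,b_j)$ nor $(b_j,a_j)$ lies in $A_i\times B_i$.}
\end{equation}
Indeed, if $j\le m$, then the edge $a_jb_j$ is still missing after step $i$, and if $j=m+v$, then $v\notin A_i\cap B_i$.

For $1\le i\le m+n$, define real polynomials
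$$g_i(x,y)=\prod_{u\in[n]\setminus A_i}(x-u)\prod_{w\in[n]\setminus B_i}(y-w)
\qquad\text{and}\qquad f_i(x,y)=g_i(x,y)+g_i(y,x).$$
The points of $[n]^2$ at which $g_i$ is non-zero are exactly those of $A_i\times B_i$. So $f_i(a_j,b_j)=0$ for $i<j$, by~\eqref{eq:new}. Also $f_i(a_i,b_i)\neq0$, since it equals $g_i(a_i,b_i)$ for an edge (where $b_i\notin A_i$) and $2g_i(a_i,b_i)$ for a loop. By Lemma~\ref{lem:tri}, the $f_i$ are linearly independent.

Each $g_i$ has degree $n-t$ in each variable, so the $f_i$ lie in the span of the $\binom{n-t+2}{2}$ polynomials $x^py^q+x^qy^p$ with $0\le p\le q\le n-t$. Hence $m+n\le\binom{n-t+2}{2}$, and
\[
|E(G)|=\binom n2-m\ \ge\ \binom{n+1}{2}-\binom{n-t+2}{2}=(t-1)(n+1-t/2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\ge2$ we have $3t-3\ge 2t-1$, so Lemmas~\ref{lem:upp} and~\ref{lem:low} both apply.
\end{proof}

\section{Proof of Proposition~\ref{prop:st}}\label{sec:st}

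\begin{proof}[Proof of Proposition~\ref{prop:st}]
Repeat the proof of Lemma~\ref{lem:low} with $|A_i|=s$ and $|B_i|=t$, naming the ends of each added edge so that $a_i\in A_i$. The sets for the loops exist as $n\ge s+t-1$, and the $f_i$ are independent as before. Now $g_i$ has degree $n-s$ in $x$ and $n-t$ in $y$. So the $f_i$ lie in the span of the polynomials $x^py^q+x^qy^p$ with $0\le p\le n-t$ and $p\le q\le n-s$. This list is longer than the previous one by $(t-s)(n-t+1)$, and therefore
\[
|E(G)|\ge (t-1)(n+1-t/2)-(t-s)(n-t+1)=(s-1)(n-t+1)+\binom t2.\qedhere
\]
\end{proof}

\subsection{The value of $\wsat(n,K_{t,t+1})$}

\begin{proof}[Proof of Corollary~\ref{cor:tt1}]
Proposition~\ref{prop:st} gives the lower bound $(t-1)(n-t)+\binom{t+1}{2}=(t-1)(n+1-t/2)+1$.

For the upper bound we again take the graph from~\cite{KMM}, namely $G_{n-1}$ together with a new vertex $y^*$ joined to $X$. It has the required number of edges, and it is $K_{t,t+1}$-free because only $2t$ vertices have degree at least $t$. Put $Y'=Y\cup\{y^*\}$. Each edge $y^*w$ with $w\in R\setminus X$ completes the $K_{t,t+1}$ with classes $Y'$ and $X\cup\{w\}$. After adding these edges, follow the proof of Lemma~\ref{lem:upp} with $Y'$ in place of $Y$. In its final step take $|S|=t-1$ and $|T|=t$, which is possible as $|R|=n-t\ge 2t-1$.
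\end{proof}

In~\cite{KMM} this corollary is stated for $n\ge 3t-3$. Some further restriction is needed: for $t=2$ and $n\in\{3,4\}$ no edge can be added, so $\wsat(n,K_{2,3})=\binom n2\ne n+1$. This does not affect Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:con}

Both the loops and the symmetrisation are needed for our count to be exact. Without the loops, the bound in Lemma~\ref{lem:low} drops by $n$. If we keep the loops but list $g_i(x,y)$ and $g_i(y,x)$ separately for $i\le m$, we obtain $2m+n\le (n-t+1)^2$. This is Alon's bound~\cite{Alon} for the process in $K_{n,n}$, and it misses Theorem~\ref{thm:main} by $(t-1)/2$.

The proof is still algebraic, so it is not the purely combinatorial argument asked for in~\cite{KMM}. Nor does it narrow the gap of $(s-1)(t-s-1)$ between Proposition~\ref{prop:st} and the upper bound for $s<t$ in~\cite[Proposition~14]{KMM}. We end by recalling the question of whether that upper bound is the truth.

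\begin{ques}[Kronenberg, Martins and Morrison~\cite{KMM}]
Given $s\ge2$ and $t\ge s+2$, does $\wsat(n,K_{s,t})$ equal $(s-1)(n-s)+\binom t2$ for all sufficiently large $n$?
\end{ques}

\end{document}
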